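\documentclass[10pt]{article}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kb}[1]{\ensuremath{\langle #1 \rangle}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CeP}{\ensuremath{\mathrm{C}_{=}\mathrm{P}}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\mindeg}{\operatorname{mindeg}}
\newcommand{\pf}{{\em Proof: \quad }}
\newcommand{\done}{\hfill $\blacksquare$}

\begin{document}
\title{On the complexity of the degree and span\\ of the Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Given a knot diagram with $c$ crossings and an integer $d$, we show that
deciding whether the lowest degree of the Jones polynomial $V_K(t)$ exceeds $d$
is complete for the exact counting class \CeP. In particular, the lowest degree
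is NP--hard to compute. We show that the span of $V_K(t)$ is as hard, and that
its first nonzero coefficient is \#P--hard. Unless $\mathrm{P}=\mathrm{NP}$,
neither the degree nor the span can be estimated in polynomial time to within
$c^{1-\varepsilon}$. The proofs use full twists to split the Kauffman bracket
into blocks, the first of which counts exact covers.
\end{abstract}

\section{Introduction}

For a nonzero Laurent polynomial $V$, let $\mindeg V$ be its lowest degree. The
coefficient in that degree will be called the {\em first coefficient}, and the
{\em span} is the highest degree minus the lowest. In this note, we determine
how hard it is to compute these three numbers for the Jones polynomial of a
knot given by a diagram.

Many topological applications of the Jones polynomial use only its two ends.
The span is a lower bound for the crossing number \cite{Kauffman, Lickorish},
and for alternating knots the coefficients next to the ends bound the
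hyperbolic volume \cite{DL}. The ends are also often much easier to find than
the rest. They can be read from an adequate diagram \cite{LT}. For an
$n$--braid made of a full positive twist and a word with $\ell\leq n$ negative
crossings, Champanerkar and Kofman \cite{CK} found the first $n-\ell+1$ terms.
For an arbitrary diagram, Bae and Morton \cite{BM} gave a formula for the
coefficient in the most extreme degree that the diagram allows (see also
\cite{Manchon}, and \cite{PS} for algorithmic work on its categorification).
But that coefficient may vanish, and then the formula does not locate the end
of the polynomial.

Jaeger, Vertigan and Welsh \cite{JVW} proved that computing the whole Jones
polynomial is \#P--hard, and Kuperberg \cite{Kuperberg} proved that even
approximating its values at most roots of unity is \#P--hard. Goldberg and
Jerrum \cite{GJ} have similar results for the sign of the Tutte polynomial.
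These theorems do not decide whether the ends of the Jones polynomial can be
found in polynomial time. Indeed, the hard instances in \cite{JVW} are
alternating links, for which the degrees and the first coefficient are
immediate. We know of no earlier hardness result for any of our three numbers.

Our method comes from \cite{CK}, and from the earlier paper \cite{mjp}. A full
twist multiplies the part of the Temperley--Lieb algebra with a given number of
through strands by a monomial. Twisting therefore pulls the Kauffman bracket
apart into blocks, and the end of the polynomial is determined by one of them.
The same fact underlies the approximation of Jones--Wenzl idempotents by torus
braids \cite{Rozansky}. In \cite{CK} there is a single twist, and the winning
block is known in advance. We use many twists of both signs, so that they
compete. The winning blocks are then the solutions of an exact cover problem.

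To state our results, we recall two counting classes \cite{FFK, Wagner}. A
function is in GapP if it is a difference of two \#P functions. A language is
in \CeP\ if it is the zero set of a GapP function. This class contains coNP. A
standard complete problem for it is to decide whether a Boolean circuit outputs
$1$ on exactly half of its inputs. Knots will be given by diagrams, with every
crossing listed, and $c$ will denote the number of crossings in the diagram.

\begin{thm}\label{mainthm1}
For knots $K$ in $S^3$, the following hold.
\begin{enumerate}
\item[\rm (a)] Given $K$ and an integer $d$, deciding whether
$\mindeg V_K(t)>d$ is \CeP--complete under polynomial-time many-one reductions.
\item[\rm (b)] Computing the first coefficient of $V_K(t)$ is \#P--hard.
\item[\rm (c)] For every $\varepsilon>0$, estimating $\mindeg V_K(t)$ with
additive error at most $c^{1-\varepsilon}$ is NP--hard.
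\end{enumerate}
\end{thm}

Taking mirror images gives the same statements for the highest degree. The span
needs a further argument, because it involves both ends, and we control only
one end of our examples.

\begin{thm}\label{mainthm2}
Given a knot $K$ and an integer $d$, deciding whether $\spn V_K(t)\leq d$ is in
\CeP. Conversely, every problem in \CeP\ can be decided in polynomial time from
the spans of the Jones polynomials of two knots. For every $\varepsilon>0$,
estimating $\spn V_K(t)$ with additive error at most $c^{1-\varepsilon}$ is
NP--hard.
\end{thm}

Since $0\leq\spn V_K(t)\leq c$, the exponent $1-\varepsilon$ cannot be raised
to $1$. Another consequence is that, unless the polynomial hierarchy collapses,
bounds on the degree and span do not always have short certificates, in either
direction.

\begin{cor}
If either of the problems ``$\mindeg V_K(t)>d$'' and ``$\spn V_K(t)\leq d$''
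lies in the polynomial hierarchy, then the hierarchy collapses. In particular,
it collapses if either problem is in NP or in coNP.
\end{cor}
\pf
By Theorems \ref{mainthm1} and \ref{mainthm2}, the hypothesis puts \CeP\ in a
fixed level of the hierarchy. Toda and Ogiwara \cite{TO} showed that every
problem in the hierarchy has a bounded-error randomized reduction to \CeP. So
the whole hierarchy lies in a fixed level.
\done

\begin{rmk}\rm
Our reductions use the first terms of $V_K(t)$ and ignore the others. They say
nothing about the complexity of deciding whether $V_K(t)=1$.
\end{rmk}

\section{Proof of Theorem \ref{mainthm1}}

We normalize the Kauffman bracket to be $1$ on the empty diagram, so that a
crossingless circle has value $\delta=-A^2-A^{-2}$. For a knot diagram $K$ of
writhe $w$,
\begin{equation}\label{jones}
\kb{K}=\delta\,(-A^3)^{w}\,V_K(A^{-4}).
\end{equation}
Thus the lowest degree in $t$ corresponds to the highest degree in $A$. For a
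rational function of $A$, we write $\deg$ for the degree of the numerator minus
that of the denominator.

Let $TL_k$ be the Temperley--Lieb algebra on $k$ strands over $\Q(A)$. In
$TL_2$, let $e$ be the cap-cup diagram and let $\sigma=A+A^{-1}e$ be the
positive crossing. The idempotents $Q_0=\delta^{-1}e$ and $Q_1=1-Q_0$ satisfy
\begin{equation}\label{twostrand}
\sigma^m=(-A^{-3})^m\left(Q_0+(-A^4)^m Q_1\right), \qquad m\in\mathbb{Z}.
\end{equation}
Here $Q_1$ is the Jones--Wenzl idempotent, and its closure has value
$\Delta=A^4+1+A^{-4}$.

Let $\tau_k\in TL_k$ be the positive full twist with one positive kink added to
each strand. It has $k^2$ crossings. The following is a form of Lemma 2 of
\cite{CK}.

\begin{lemma}\label{twistlemma}
Let $\mu_i=A^{4i(i+1)}$. For $0\leq i\leq k$, let $p_i$ be the polynomial of
degree $k$ over $\Q(A)$ that equals $1$ at $\mu_i$ and $0$ at the other
$\mu_j$, $0\leq j\leq k$. Then every coefficient of $p_i$ has $\deg\leq0$, and
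for all integers $m$,
\begin{equation}\label{manystrand}
\tau_{2k}^m=\sum_{i=0}^k \mu_i^m\; p_i(\tau_{2k}).
\end{equation}
\end{lemma}
\pf
Let $h$ be a crossingless diagram with $j=2i$ through strands. Because of the
kinks, a cap slides through $\tau_{2k}$ by regular isotopy. So $\tau_{2k}h$ is
$h$ with $\tau_j$ placed on its through strands. Modulo diagrams with fewer
through strands, $\tau_j$ equals $A^{j(j-1)}(-A^3)^j=\mu_i$. Hence
$\tau_{2k}-\mu_i$ takes the span of the diagrams with at most $2i$ through
strands into the span of those with fewer, and $\prod_{i}(\tau_{2k}-\mu_i)=0$.
The $\mu_i$ are distinct, so (\ref{manystrand}) follows by interpolation.
Finally, $p_i(z)$ is the product of the factors $(z-\mu_j)/(\mu_i-\mu_j)$ for
$j\neq i$, and both coefficients of each factor have $\deg\leq 0$.
\done

\medskip
A {\em set system} is a list $\cS=(S_1,\ldots,S_s)$ of subsets of
$U=\{1,\ldots,u\}$, with $u,s\geq1$. An {\em exact cover} is a set
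$\cC\subseteq\{1,\ldots,s\}$ such that each $a\in U$ lies in $S_j$ for exactly
one $j\in\cC$. We define
$$\chi(\cS)=\sum_{\text{exact covers }\cC}(-1)^{|\cC|}.$$
Let $n=u+s$, and let $M\geq 40n^4$ be an even integer. We construct a knot
diagram $K=K(\cS,M)$ in three steps.

\medskip
{\bf Step 1.} Start with $s$ vertical strands $y_1,\ldots,y_s$. For each
$a\in U$, let $g_a$ be a permutation braid that moves the strands $y_j$ with
$a\in S_j$ to the rightmost positions. For $a=1,\ldots,u$ in turn, stack $g_a$,
then a {\em box}, and then $g_a^{-1}$. The box contains the strands $y_j$ with
$a\in S_j$, and one new strand on their right. Join the two ends of the new
strand, around the right side of the box, to form a small circle $x_a$. Now
close the braid. If the strands run straight through the boxes, the result is
regularly isotopic to $n$ disjoint crossingless circles
$y_1,\ldots,y_s,x_1,\ldots,x_u$.

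\medskip
{\bf Step 2.} Replace each of these curves by two blackboard parallel copies,
which we call a {\em band}. Then insert
\begin{itemize}
\item $\sigma^{2M+1}$ in each band $x_a$, outside its box;
\item $\sigma^{-M|S_j|-1}$ in each band $y_j$, at the bottom of the braid;
\item $\tau_{2k}^{-M}$ in each box, where $k$ is the number of bands in that box.
\end{itemize}
The exponents of $\sigma$ are odd, so each band is now a single component.

\medskip
{\bf Step 3.} Choose $n-1$ places where strands of two different bands are side
by side: between $y_j$ and $y_{j+1}$ at the bottom of the braid, for $j<s$, and
between each $x_a$ and the band on its left, just below its box. Viewed
sideways, the two strands at such a place form the tangle $e$. Replace this
tangle by $\sigma^{-2Mu}$, and call the result a {\em join}. The joins connect
the $n$ components in the pattern of a tree, so $K$ is a knot. It has
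$O(Mn^3)$ crossings.

\medskip
We now expand $\kb{K}$ using (\ref{twostrand}) and (\ref{manystrand}). A
{\em state} chooses $Q_0$ or $Q_1$ for each band and each join, and chooses an
index $i_a$ for each box. We say that a band or join is {\em on} if $Q_1$ is
chosen, and {\em off} otherwise. For a given state, we use the following
notation:
\begin{itemize}
\item $\xi_a=1$ if $x_a$ is on, and $\xi_a=0$ otherwise;
\item $\cC$ is the set of $j$ such that $y_j$ is on;
\item $k_a$ is the number of $j\in\cC$ with $a\in S_j$;
\item $J$ is the number of joins that are on.
\end{itemize}
Let $Z\in\Q(A)$ be the bracket of the diagram in which each power of $\sigma$ is
replaced by the chosen idempotent, and the twists in box $a$ are replaced by
$p_{i_a}(\tau_{2k})$. Let $W$ be the product of the factors $(-A^4)^m$ for the
bands and joins that are on, and of the factors $\mu_{i_a}^{-M}$. Since $M$ is
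even and $\sum_{j\in\cC}|S_j|=\sum_a k_a$,
\begin{equation}\label{weight}
W=(-A^4)^{\sum_a\xi_a-|\cC|}\;A^{4M\rho},\qquad
\rho=\sum_{a\in U}\big(2\xi_a-k_a-i_a(i_a+1)\big)-2uJ.
\end{equation}
We call $\rho$ the {\em score} of the state. If $m$ is the sum of all the
exponents of $\sigma$ in Steps 2 and 3, then by (\ref{jones}),
\begin{equation}\label{statesum}
F(A):=\sum_{\text{states}}\delta^{n-1}\,W Z
=\delta^{n}(-A^3)^{w+m}\,V_K(A^{-4}).
\end{equation}

\begin{lemma}\label{bound}
For every state, $\deg(\delta^{n-1}WZ)\leq 4M\rho+M$.
\end{lemma}
\pf
By Lemma \ref{twistlemma} and the formulas for $Q_0$ and $Q_1$, $Z$ is a linear
combination of brackets of link diagrams, with coefficients of $\deg\leq0$. In
these diagrams, each power of $\sigma$ is replaced by $1$ or $e$, and a box with
$k\leq n$ bands contains $\tau_{2k}^r$ with $0\leq r\leq k$.

The doubled braids $g_a^{\pm1}$ have at most $4n^3$ crossings in all, and the
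boxes have at most $4n^4$. So each diagram has $c'\leq 8n^4$ crossings. It has
at most $4n$ components, since it differs from the $2n$ doubled curves in at
most $2n-1$ places. Any smoothing of it therefore has at most $4n+c'$ circles,
and
$$\deg Z\leq c'+2(4n+c')\leq 24n^4+8n.$$
By (\ref{weight}), $\deg W\leq 4M\rho+4n$. The claim follows because
$24n^4+14n\leq M$.
\done

\medskip
Call a state {\em exact} if $J=0$ and $(\xi_a,k_a,i_a)=(1,1,0)$ for every $a$.
Exact states correspond bijectively to exact covers $\cC$, and they have score
$u$. We claim that every other state with $Z\neq0$ has score at most $u-1$.

If $J\geq 1$, then $\rho\leq 2u-2u=0$. Suppose $J=0$. The term
$2\xi_a-k_a-i_a(i_a+1)$ in (\ref{weight}) is positive only when
$(\xi_a,k_a,i_a)$ is $(1,0,0)$ or $(1,1,0)$. By Lemma \ref{evaluation} below,
the first case forces $Z=0$. In the second case the term equals $1$. This
proves the claim. By Lemma \ref{bound}, the states that are not exact
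contribute to $F$ only in degrees at most $4Mu-3M$.

For an exact state, Lemma \ref{evaluation} and (\ref{weight}) give
$$\delta^{n-1}WZ=(-A^4)^{u-|\cC|}\,A^{4Mu}\,\Delta^{|\cC|-u},$$
whose leading term is $(-1)^{u+|\cC|}A^{4Mu}$. Therefore
\begin{equation}\label{leading}
\begin{aligned}
&F(A)=(-1)^u\,\chi(\cS)\,A^{4Mu}+\{\text{terms of lower degree}\},\\
&\deg F\leq 4Mu-3M\quad\text{if $\cS$ has no exact cover.}
\end{aligned}
\end{equation}
Let $d_0=(2n+3w+3m)/4-Mu$, which can be computed from the diagram. By
(\ref{statesum}) and (\ref{leading}), we have the following.
\begin{enumerate}
\item[(i)] If $\chi(\cS)\neq0$, then $\mindeg V_K=d_0$, and the first
coefficient is $\pm\chi(\cS)$.
\item[(ii)] If $\chi(\cS)=0$, then $\mindeg V_K>d_0$.
\item[(iii)] If $\cS$ has no exact cover, then $\mindeg V_K\geq d_0+3M/4$.
\end{enumerate}

Let $f$ be a Boolean circuit, and let $N_b$ be the number of inputs on which
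$f$ outputs $b$. Lemma \ref{circuits} below provides set systems $\cS_f$ and
$\cS'_f$ such that $\cS_f$ has exactly $N_1$ exact covers, and
$$\chi(\cS_f)=\pm N_1,\qquad \chi(\cS'_f)=\pm(N_1-N_0).$$

For (a), take $K=K(\cS'_f,40n^4)$. By (i) and (ii), $N_0=N_1$ if and only if
$\mindeg V_K>\lfloor d_0\rfloor$. So the problem is \CeP--hard. To see that it
is in \CeP, note that each coefficient of $\kb{K}$ is a GapP function. It is a
signed count of smoothings of the diagram, together with a choice of $A^2$ or
$A^{-2}$ for every circle. By (\ref{jones}), the inequality $\mindeg V_K>d$
says that a specified list of $O(c)$ such coefficients vanish. The class GapP
is closed under sums and products of polynomially many terms \cite{FFK}, so the
sum of the squares of these coefficients is in GapP.

For (b), we first modify $f$ so that $N_1$ increases by one. To do this, add a
new input bit. When this bit is $1$, evaluate $f$; when it is $0$, accept only
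the all-zero input. By (i), the first coefficient for the modified circuit has
absolute value $N_1+1$.

For (c), we may assume $\varepsilon\leq 1$. Take $K=K(\cS_f,M)$, and let $q$ be
a polynomial with $1\leq q(n)$ and $c\leq Mq(n)$. Choose $M$, polynomially
bounded in $n$, so that also $M\geq(8q(n))^{1/\varepsilon}$. Then
$c^{1-\varepsilon}\leq M/8$. If $f$ is satisfiable, then $\mindeg V_K=d_0$ by
(i). Otherwise, $\mindeg V_K\geq d_0+3M/4$ by (iii). An estimate with error at
most $M/8$ distinguishes these cases.

This proves Theorem \ref{mainthm1}, given the two lemmas that follow.
\done

\begin{lemma}\label{evaluation}
Consider a state with $J=0$. If $(\xi_a,k_a,i_a)=(1,0,0)$ for some $a$, then
$Z=0$. If the state is exact, then $\delta^{n-1}Z=\Delta^{|\cC|-u}$.
\end{lemma}
\pf
Each join is replaced by $\delta^{-1}e$. This undoes Step 3, and contributes
$\delta^{1-n}$ in all.

Next, we remove the bands that are off. The tangle $\tau_{2k}$ is regularly
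isotopic to the blackboard $2$--cable of $\tau_k$ (see \cite[Lemma 4]{CK}). So
after expanding each $p_{i_a}$ in powers of $\tau_{2k}$, the two strands of
every band stay parallel throughout. If a band contains $Q_0=\delta^{-1}e$, its
cap can be pulled back along the whole band by regular isotopy, leaving a
crossingless circle. The band thus disappears, with a factor
$\delta^{-1}\delta=1$. Deleting a strand of $\tau_k$ leaves $\tau_{k-1}$. Hence
box $a$ now contains the same polynomial $p_{i_a}$, evaluated at the twist
$\tau$ on the remaining bands. Each remaining band carries $Q_1$, which may be
duplicated and moved along the band.

If $(\xi_a,k_a,i_a)=(1,0,0)$, only the band $x_a$ remains in box $a$. Since
$\tau_2Q_1=\mu_1Q_1$ and $p_0(\mu_1)=0$, we get $Z=0$.

If the state is exact, box $a$ contains $x_a$ and exactly one band $y_j$. By
the fusion formula \cite[Chapter 14]{Lickorish}, $Q_1\otimes Q_1$ is a sum of
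three idempotents, which factor through the Jones--Wenzl idempotents on $0$,
$2$ and $4$ strands. The twist $\tau_4$ acts on them by $\mu_0$, $\mu_1$ and
$\mu_2$, so $p_0(\tau_4)$ selects the first. This one is $\Delta^{-1}$ times
the diagram that joins the two bands by a cap and a cup. As $x_a$ is closed up
around the right side of the box, the cap and cup straighten out into the
single band $y_j$.

So every box, together with its band $x_a$, is erased with a factor
$\Delta^{-1}$. What remains of each $g_a$ now cancels with what remains of
$g_a^{-1}$. We are left with $|\cC|$ disjoint crossingless bands, each carrying
$Q_1$ and each of value $\Delta$.
\done

\medskip
The last lemma is a version of the usual reduction to exact cover \cite{Karp}
that keeps track of the number of sets used.

\begin{lemma}\label{circuits}
From a Boolean circuit $f$, one can construct in polynomial time set systems
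$\cS_f$ and $\cS'_f$ such that $\cS_f$ has exactly $N_1$ exact covers,
$\chi(\cS_f)=\pm N_1$, and $\chi(\cS'_f)=\pm(N_1-N_0)$.
\end{lemma}
\pf
We may assume that $f$ is made of NAND gates. A {\em wire} is an input of $f$
or the output of a gate. Each gate $g$ has an output terminal, numbered $0$,
and two input terminals, numbered $1$ and $2$. Let $U$ consist of the wires,
the gates, one extra element $*$, and the triples $(g,i,b)$ with
$i\in\{0,1,2\}$ and $b\in\{0,1\}$. For each wire $v$ and each bit $b$, take the
set
$$T_{v,b}=\{v\}\cup\{(g,i,b)\;|\;\text{terminal $i$ of $g$ lies on $v$}\}.$$
For each gate $g$ and bits $b_1,b_2$, let $b_0=\mathrm{NAND}(b_1,b_2)$, and take
the set
$$G_{g,b_1,b_2}=\{g\}\cup\{(g,i,1-b_i)\;|\;i=0,1,2\}.$$
Add $*$ to $T_{v,1}$ for the output wire $v$ of $f$. These sets form $\cS_f$,
and adjoining the singleton $\{*\}$ gives $\cS'_f$.

An exact cover must choose one value for each wire and one pair $(b_1,b_2)$ for
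each gate. The elements $(g,i,0)$ and $(g,i,1)$ are each covered once if and
only if $b_i$ is the value of the wire at that terminal. So the choices
describe the computation of $f$ on one input, and each input arises once. If
the output is $1$, then $*$ is already covered, and the number of sets used is
the number of wires plus the number of gates. If the output is $0$, the cover
cannot be completed in $\cS_f$, and it is completed in $\cS'_f$ by exactly one
more set. The formulas follow.
\done

\section{Proof of Theorem \ref{mainthm2}}

By (\ref{jones}), the inequality $\spn V_K\leq d$ says that for some interval of
length $4d+4$, all coefficients of $\kb{K}$ outside that interval vanish. There
are $O(c)$ intervals to consider. For each one, form the sum of the squares of
the coefficients outside it, and take the product of these sums. This is a
GapP function, so the problem is in \CeP.

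For the hardness statements, we construct two knots whose brackets share one
end. That end is unknown, but it cancels when we subtract the spans.

Given $\cS=(S_1,\ldots,S_s)$, adjoin one more set $S_{s+1}=U$. Now let
$n=u+s+1$, and let $M\geq 40n^4$ be even. Carry out Steps 1--3 for the enlarged
system, with one change: in the band $y_{s+1}$, insert $\sigma^R$ for an odd
integer $R>0$. Call this knot $K^+$. Let $K^-$ be the diagram with $e$ in place
of $\sigma^R$. The band $y_{s+1}$ is again a single component before the joins
are made, so $K^-$ is also a knot.

Define $F$ for $K^+$ as in (\ref{statesum}). Sorting the states according to
whether $y_{s+1}$ is off or on, we get
$$F=F_0+(-A^4)^R\,F_1,$$
where $F_0$ and $F_1$ do not depend on $R$. Since $Q_0=\delta^{-1}e$, up to
signed powers of $A$ we have
\begin{equation}\label{twoknots}
F\doteq\delta^{n}\,V_{K^+}(A^{-4}),\qquad
F_0\doteq\delta^{n-1}\,V_{K^-}(A^{-4}).
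\end{equation}
In particular, $F_0$ and $F_1$ are Laurent polynomials, and $F_0\neq0$.

In the sums $F_0$ and $F_1$, the factor $W$ and the score are given by
(\ref{weight}), with $\cC$ and $k_a$ counting only $S_1,\ldots,S_s$. Lemma
\ref{bound} still holds, with the same proof. For the states in $F_0$, the band
$y_{s+1}$ is off, so the argument for (\ref{leading}) applies without change.
It shows that $F_0$ satisfies (\ref{leading}) for the original system $\cS$.

\begin{lemma}\label{known}
$\deg F_1=8Mu+4$.
\end{lemma}
\pf
By (\ref{weight}), every score is at most $2u$. Equality holds only for the
state with $J=0$ and $(\xi_a,k_a,i_a)=(1,0,0)$ for all $a$. Since $y_{s+1}$ is
on, this is the exact state of the enlarged system that corresponds to the
cover $\{s+1\}$. By Lemma \ref{evaluation}, its contribution to $F_1$ is
$(-A^4)^uA^{8Mu}\Delta^{1-u}$, which has degree $8Mu+4$. By Lemma \ref{bound},
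every other state contributes in degree at most $8Mu-3M$.
\done

\medskip
Both $F_0$ and $F_1$ can be expressed through the brackets of $K^-$ and of
$K^+$ with $R=1$. These diagrams have $O(Mn^3)$ crossings. So we can compute a
bound $B=O(Mn^3)$ on the absolute values of all exponents in $F_0$ and $F_1$.
Choose $R$ to be the least odd integer greater than $B$. Then the block
$(-A^4)^RF_1$ lies entirely above the block $F_0$. If $\lambda$ is the lowest
degree of $F_0$, then (\ref{twoknots}) and Lemma \ref{known} give
\begin{align*}
4n+4\spn V_{K^+}&=4R+8Mu+4-\lambda,\\
4(n-1)+4\spn V_{K^-}&=\deg F_0-\lambda.
\end{align*}
Subtracting,
$$\spn V_{K^+}-\spn V_{K^-}=R+2Mu-\tfrac14\deg F_0.$$
By (\ref{leading}), this difference equals $R+Mu$ if $\chi(\cS)\neq0$, and is
larger if $\chi(\cS)=0$. It is at least $R+Mu+3M/4$ if $\cS$ has no exact
cover.

Taking $\cS=\cS'_f$, the two spans decide whether $N_0=N_1$, which is a
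\CeP--complete problem. Finally, take $\cS=\cS_f$. Both $K^+$ and $K^-$ have
$O(Mn^3)$ crossings, so as in the proof of Theorem \ref{mainthm1}(c), we can
choose $M$ so that $c^{1-\varepsilon}\leq M/8$ for both diagrams. Estimates of
the two spans then determine their difference to within $M/4$, and this decides
whether $f$ is satisfiable. Theorem \ref{mainthm2} follows.
\done

\begin{thebibliography}{99}

\bibitem{BM} Y. Bae and H. R. Morton, The spread and extreme terms of Jones
polynomials, {\em J. Knot Theory Ramifications} 12 (2003), 359--373.

\bibitem{mjp} A. Champanerkar and I. Kofman, On the Mahler measure of Jones
polynomials under twisting, {\em Algebr. Geom. Topol.} 5 (2005), 1--22.

\bibitem{CK} A. Champanerkar and I. Kofman, On the tail of Jones polynomials of
closed braids with a full twist, arXiv:1004.2694.

\bibitem{DL} O. Dasbach and X.-S. Lin, A volumish theorem for the Jones
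polynomial of alternating knots, {\em Pacific J. Math.} 231 (2007), 279--291.

\bibitem{FFK} S. Fenner, L. Fortnow and S. Kurtz, Gap-definable counting
classes, {\em J. Comput. System Sci.} 48 (1994), 116--148.

\bibitem{GJ} L. A. Goldberg and M. Jerrum, The complexity of computing the sign
of the Tutte polynomial, {\em SIAM J. Comput.} 43 (2014), 1921--1952.

\bibitem{JVW} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, On the
computational complexity of the Jones and Tutte polynomials, {\em Math. Proc.
Cambridge Philos. Soc.} 108 (1990), 35--53.

\bibitem{Karp} R. M. Karp, Reducibility among combinatorial problems, in
{\em Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem{Kauffman} L. H. Kauffman, State models and the Jones polynomial,
{\em Topology} 26 (1987), 395--407.

\bibitem{Kuperberg} G. Kuperberg, How hard is it to approximate the Jones
polynomial?, {\em Theory Comput.} 11 (2015), 183--219.

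\bibitem{Lickorish} W. B. R. Lickorish, {\em An Introduction to Knot Theory},
Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem{LT} W. B. R. Lickorish and M. B. Thistlethwaite, Some links with
non-trivial polynomials and their crossing-numbers, {\em Comment. Math. Helv.}
63 (1988), 527--539.

\bibitem{Manchon} P. M. G. Manch\'on, Extreme coefficients of Jones polynomials
and graph theory, {\em J. Knot Theory Ramifications} 13 (2004), 277--295.

\bibitem{PS} J. H. Przytycki and M. Silvero, Khovanov homology, wedges of
spheres and complexity, {\em Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A
Mat.} 118 (2024).

\bibitem{Rozansky} L. Rozansky, An infinite torus braid yields a categorified
Jones--Wenzl projector, {\em Fund. Math.} 225 (2014), 305--326.

\bibitem{TO} S. Toda and M. Ogiwara, Counting classes are at least as hard as
the polynomial-time hierarchy, {\em SIAM J. Comput.} 21 (1992), 316--328.

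\bibitem{Wagner} K. W. Wagner, The complexity of combinatorial problems with
succinct input representation, {\em Acta Inform.} 23 (1986), 325--356.

\end{thebibliography}

\end{document}
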